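\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}

\title{Network Investment Games on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a network investment game, providers install bandwidth on the edges of a graph and share the payments of users who route selfishly. Schmand, Schr\"oder and Skopalik proved, for series-parallel graphs and linear prices, that equilibrium investments lie on shortest paths. They asked whether this remains true in general networks. We prove that it does, for every directed graph and every non-increasing reservation function. Linearity is not needed either: the price may be any smooth, increasing and unbounded function of utilization for which the total payment is strictly convex. For monomial and affine prices, the game on any graph is equivalent to a game on one edge. For $n$ providers and a polynomial price of degree $d$ with non-negative coefficients, each provider's equilibrium investment is guaranteed to decompose into shortest paths if and only if the polynomial is a monomial, $n=1$, or $n>d$.
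\end{abstract}

\section{Introduction}

Customers of a cloud platform usually combine several services and pay for the time they occupy each of them. A provider that installs more bandwidth therefore attracts more customers, but earns less from each. It must also decide where to install the bandwidth, and it may hope to profit from holding a bottleneck or from supporting a needlessly long chain of services.

Schmand, Schr\"oder and Skopalik~\cite{SSS} model this situation as a \emph{network investment game}. Services are the edges of a graph, and the bundles that complete a task are its source-sink paths. First, every provider buys bandwidth on any edges it likes. Then a continuum of users with elastic demand settles into a Wardrop equilibrium~\cite{Wardrop}. The price of an edge is its load divided by its bandwidth, and its revenue is divided in proportion to the investments.

The main theorem of~\cite{SSS} concerns series-parallel graphs and has two parts. In equilibrium, the investment of each provider is a non-negative combination of shortest paths. Moreover, if its rivals invest in this way, a provider loses nothing by doing the same. Together these statements reduce the game to a single edge. The proof is an induction over the series-parallel decomposition, and the authors ask whether investments stay on shortest paths in other networks, such as the graph of Braess~\cite{Braess}.

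\subsection{Contribution}

Theorem~\ref{thm:main} answers this question affirmatively. Both parts of the theorem of~\cite{SSS} hold in every directed graph, with no additional assumption on the users. In particular, the reservation function may have kinks and jumps.

The theorem also removes the restriction to linear prices. We allow edges to have arbitrary lengths, and we let the price per unit of length be a function $\ell(\rho)$ of the utilization $\rho$. If $\ell$ is smooth, increasing and unbounded and $\rho\ell(\rho)$ is strictly convex, then only edges on shortest paths receive investment in equilibrium. This covers non-constant polynomials with non-negative coefficients and queueing delays such as $1/(1-\rho)$. For monomial and affine prices we obtain the full reduction to one edge (Corollary~\ref{cor:edge}).

For other prices, a provider may install different amounts of bandwidth on consecutive sections of a shortest path. In Section~\ref{sec:poly} we determine exactly when this can happen for polynomials. With $n$ providers and degree $d$, it is possible if and only if $2\le n\le d$ and the polynomial has at least two terms.

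Our proof does not decompose the graph. The optimality conditions of each provider define an auxiliary flow and an auxiliary node potential. Using the orthogonality of circulations and potential differences, we show that all providers have the same potential. One provider can then spread its investment over all used edges without loss, and the optimality of this new strategy forces the utilization to be constant on every cycle. At that point any shortcut would be profitable.

\subsection{Related work}

The closest work is~\cite{SSS}, and we are not aware of an earlier extension of its main theorem beyond series-parallel graphs. We take from it the model and the idea of using deviations that leave the demand unchanged.

Competition for Wardrop users has mostly been studied with firms that own fixed edges and set prices. Acemoglu and Ozdaglar treat parallel~\cite{AO1} and parallel-serial networks~\cite{AO2}. Johari, Weintraub and Van Roy~\cite{JWV} and Harks and Schedel~\cite{HS} let firms on parallel links choose capacities as well. In our setting, ownership is an outcome of the game and prices are determined by congestion.

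In continuous network design, a single planner buys capacities to minimize the sum of routing and investment costs; see Marcotte~\cite{Marcotte} and Gairing, Harks and Klimm~\cite{GHK}. Our assumption on $\ell$ is close to the one in~\cite{GHK}. As in these papers, we choose capacities so that a prescribed flow becomes an equilibrium.

Finally, the orthogonality relation that we use is Tellegen's theorem~\cite{Tellegen}. Combining it with monotonicity is the classical way to prove uniqueness in nonlinear electrical networks; see Duffin~\cite{Duffin} and Minty~\cite{Minty}. We apply this idea to the Lagrange multipliers of competing providers.

\section{Preliminaries}

The game is played on a finite directed graph $G=(V,E)$ with distinct nodes $s$ and $t$ and at least one $s$-$t$ path. Parallel edges are allowed. Paths are directed and simple, whereas the word \emph{cycle} refers to the underlying undirected multigraph. Nodes other than $s$ and $t$ are called \emph{inner}. Edge $e$ has a length $w_e>0$, and $k$ denotes the minimum length $w(P)$ of an $s$-$t$ path $P$. A \emph{shortest path} is an $s$-$t$ path of length $k$. The providers are $N=\{1,\dots,n\}$, and the users are described by a non-increasing reservation function $u:(0,\infty)\to\mathbb{R}_+$.

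\medskip\noindent\textbf{Investments and Prices.}
Provider $i$ chooses $b_i\in\mathbb{R}_+^E$. We write $b_e=\sum_i b_{i,e}$, $b_{-i,e}=b_e-b_{i,e}$ and $E^+=\{e: b_e>0\}$. If $e\in E^+$ carries flow $f_e$, its \emph{utilization} is $\rho_e=f_e/b_e$ and its price is $c_e=w_e\ell(\rho_e)$. Throughout, the price function $\ell$ is admissible in the following sense.

\begin{definition}
Let $0<\bar\rho\le\infty$. A continuous function $\ell:[0,\bar\rho)\to\mathbb{R}_+$ is \emph{admissible} if it is unbounded, has a continuous positive derivative on $(0,\bar\rho)$, and $R(\rho)=\rho\ell(\rho)$ is strictly convex.
\end{definition}

We set $c_e=\infty$ if $b_e=0$ or $\rho_e\ge\bar\rho$. The model of~\cite{SSS} is the case in which $G$ is series-parallel, $w_e=1$ and $\ell(\rho)=\rho$.

\medskip\noindent\textbf{The Users.}
Given $b$, the users form an $s$-$t$ path flow $f$. Its value $x$ is the \emph{demand}, and $p$ denotes the least total price of an $s$-$t$ path. Every used path must have finite price equal to $p$, and
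\begin{equation}\label{eq:demand}
u(x+)\le p\le u(x-),\qquad\text{where } u(0-)=\infty .
\end{equation}
This is the demand rule of~\cite{SSS}, written with one-sided limits. If $E^+$ contains no $s$-$t$ path, then $f=0$. Otherwise, these are the optimality conditions of the convex program of Beckmann, McGuire and Winsten~\cite{BMW}, which minimizes $\sum_{e\in E^+}w_eb_e\int_0^{f_e/b_e}\ell-\int_1^x u$. As $\ell$ is strictly increasing and unbounded, a solution exists and its edge flows are unique. We call it the flow \emph{induced} by $b$.

\medskip\noindent\textbf{Profits and Welfare.}
A unit of bandwidth on $e$ costs $w_e$, and the revenue $f_ec_e$ is shared proportionally. Total revenue is $xp$, read as $0$ if $x=0$. The profit of provider $i$ is thus
\begin{equation}\label{eq:profit}
\pi_i(b)=\sum_{e\in E^+}w_eb_{i,e}\bigl(R(\rho_e)-1\bigr)
=xp-\sum_{e\in E^+}w_eb_{-i,e}R(\rho_e)-\sum_{e\in E^+}w_eb_{i,e}.
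\end{equation}
The matrix $b$ is a subgame perfect Nash equilibrium, or simply an \emph{equilibrium}, if each $b_i$ maximizes $\pi_i(\cdot,b_{-i})$. Equilibrium profits are non-negative, since a provider may abstain. The social welfare is $\int_0^x u-\sum_e w_eb_e$.

\medskip
An edge vector is \emph{conserved} at a node if its sums over the entering and the leaving edges agree. It is a \emph{potential difference} if its entry on each edge $(v,v')$ is $\phi(v')-\phi(v)$ for some function $\phi$ on the nodes. Its \emph{drop} is then $\phi(t)-\phi(s)$. We construct deviations by prescribing flows and prices and solving for the bandwidths, which is justified as follows.

\begin{observation}\label{obs:implement}
Let $f$ be positive on $E^+$, zero elsewhere, and conserved at inner nodes, with value $x>0$. Suppose that the resulting prices on $E^+$ form a potential difference whose drop $p$ satisfies \eqref{eq:demand}. Then $b$ induces $f$.
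\end{observation}

Indeed, $E^+$ has no directed cycle because its prices are positive, so $f$ decomposes into $s$-$t$ paths. All $s$-$t$ paths in $E^+$ have price $p$, and all others have infinite price.

We also need the bandwidth per unit of flow and the revenue per unit of bandwidth on an edge of unit length, as functions of its price $q$:
\[
\psi(q)=1/\ell^{-1}(q)\quad(q>\ell(0)),\qquad r(q)=q\,\ell^{-1}(q)\quad(q\ge\ell(0)).
\]
The next lemma and all later ones are proved in the appendix.

\begin{lemma}\label{lem:convex}
The function $\rho^2\ell'(\rho)$ is strictly increasing, and $\psi$ is decreasing and convex. The function $r$ is increasing, and it is convex if and only if $1/\ell$ is convex on $(0,\bar\rho)$.
\end{lemma}

\section{Characterization of Equilibria}

\begin{definition}
A strategy $b_i$ is a \emph{shortest path strategy} if there are weights $b_{i,P}\ge0$ on the shortest paths $P$ such that $b_{i,e}=\sum_{P\ni e}b_{i,P}$ for all $e$. Its \emph{size} is $|b_i|=\sum_P b_{i,P}$.
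\end{definition}

Suppose that all providers play such strategies, with total size $B>0$. The flow $f_e=xb_e/B$ gives every edge of $E^+$ the utilization $x/B$. It uses only paths of price $k\ell(x/B)$, and no path is cheaper. As in~\cite{SSS}, we obtain the following.

\begin{observation}\label{obs:edge}
Under shortest path strategies, demand, profits and welfare are the same as in the game on one edge of length $k$ in which each provider $i$ invests $|b_i|$.
\end{observation}

We can now state our main result.

\begin{theorem}\label{thm:main}
Consider a game on any directed graph, with any non-increasing reservation function and any admissible price function $\ell$.
\begin{enumerate}
\item[(i)] In every equilibrium, each edge with positive investment lies on a shortest path, and the users take only shortest paths. Moreover, each $b_i$ is conserved at every node that some used path avoids.
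\item[(ii)] Suppose that $\ell(\rho)=a\rho^d$ with real $a,d>0$, or $n=1$, or $(n-1)\rho\ell(\rho)-\rho^2\ell'(\rho)$ is strictly increasing. Then every equilibrium consists of shortest path strategies.
\item[(iii)] Suppose that $1/\ell$ is convex or $n=1$, and that the rivals of provider $i$ play shortest path strategies. Then every strategy of $i$ can be replaced by a shortest path strategy without changing the demand or lowering the profit of $i$.
\end{enumerate}
\end{theorem}

For $\ell(\rho)=\rho$, parts (ii) and (iii) are the two statements of the main theorem of~\cite{SSS}, now for all graphs.

The proof rests on three lemmas, for which we need some notation. Call $b$ \emph{reduced} if $b\neq0$ and every edge of $E^+$ carries flow. Every non-zero equilibrium is reduced, since withdrawing from an unused edge saves money and leaves the flow unchanged. For a reduced $b$, let $H$ be the graph formed by $E^+$. Each edge of $H$ lies on a used path. Hence the prices on $H$ are the differences of the potential $\phi$, where $\phi(v)$ is the least price of an $s$-$v$ path. In particular, $H$ has no directed cycle.

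From now on vectors are indexed by the edges of $H$, products are taken entrywise, and numbers are identified with constant vectors. Put
\[
\theta_{i,e}=\frac{b_{i,e}}{b_e},\qquad
M_e=\frac1{R(\rho_e)},\qquad
\eta_e=\frac{\ell(\rho_e)}{\rho_e\ell'(\rho_e)},\qquad
\omega_e=\eta_eM_e=\frac1{\rho_e^2\ell'(\rho_e)}.
\]
Thus $M_e$ is the ratio of investment cost to revenue on $e$. Both $M_e$ and $\omega_e$ are strictly decreasing functions of $\rho_e$. We average with respect to revenue, writing $\av{y}=\frac1{xp}\sum_e f_ec_ey_e$, and we consider the linear spaces
\[
\Y=\{y: fy\text{ is conserved at all inner nodes}\},\qquad
\Z=\{z: cz\text{ is a potential difference}\}.
\]
Both contain the constants. For $y\in\Y$ and $z\in\Z$, summation by parts shows that $\sum_e f_ey_ec_ez_e$ is the value of $fy$ times the drop of $cz$. Taking $z=1$ or $y=1$, we see that this value is $x\av y$ and this drop is $p\av z$. Therefore
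\begin{equation}\label{eq:tellegen}
\av{yz}=\av y\av z\qquad\text{for all }y\in\Y,\ z\in\Z .
\end{equation}

The first lemma gives the optimality conditions of one provider. It requires no regularity of $u$.

\begin{lemma}\label{lem:foc}
Let $b$ be reduced and let $b_i$ be a best response to $b_{-i}$. Then there is $T_i\in\Z$ such that $T_i\le M$, with equality wherever $\theta_i>0$, and
\[
X_i:=(1+\eta)\theta_i-\eta(1-T_i)\in\Y .
\]
Moreover, if $\av{T_i}<1$, then $\av{X_i}\ge0$.
\end{lemma}

In an equilibrium we fix such vectors for all providers and write $\xi_i=\av{X_i}$ and $\Xi=\sum_i\xi_i$. The second lemma is the central step. It shows that the providers have the same multipliers, however different their investments are.

\begin{lemma}\label{lem:common}
In a non-zero equilibrium, $T_i=M$ for all $i$, and hence $M\in\Z$. If the utilization is not constant on $H$, then $n\ge2$ and $0\le\Xi<1$.
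\end{lemma}

The third lemma turns this into a statement about the graph.

\begin{lemma}\label{lem:cycle}
In a non-zero equilibrium the following hold.
\begin{enumerate}
\item[(a)] Some provider has a best response that is positive exactly on $H$ and leaves the demand and all utilizations unchanged.
\item[(b)] The utilization is constant on every cycle of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (i) and (ii) are trivial for $b=0$, so for these parts let $b$ be a non-zero equilibrium.

\medskip\noindent\textbf{Part (i).}
The signed sum of the prices $w_e\ell(\rho_e)$ around a cycle of $H$ is zero. By Lemma~\ref{lem:cycle}(b), so is the signed sum of the lengths. Hence the lengths on $H$ are the differences of a potential $h$ with $h(s)=0$. We call $h(v)$ the \emph{level} of $v$. All $s$-$t$ paths in $H$ have length $K=h(t)$, and we must show that $K=k$.

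Two $s$-$t$ paths in $H$ visit their common nodes in the same order. Between consecutive common nodes, they either coincide or form a cycle. Let $\lambda\in(0,K)$ not be a level. If two distinct edges lead from below $\lambda$ to above $\lambda$, then extending them to $s$-$t$ paths shows that they lie on a common cycle. Thus all edges crossing $\lambda$ have the same utilization $\rho(\lambda)$. It follows that
\[
\phi(v)=\int_0^{h(v)}\ell(\rho(\lambda))\,d\lambda .
\]
Likewise, the investment cost per unit of flow along a path in $H$, namely $\sum_e w_e/\rho_e$, is the integral of $1/\rho(\lambda)$ between the levels of its ends.

Suppose that $K>k$. Cut a shortest path of $G$ at its nodes in $H$. The lengths of the pieces sum to $k$, and their level differences sum to $K$. So some piece $Q$, from $v$ to $v'$, has length $w(Q)<L:=h(v')-h(v)$. It meets $H$ only in its ends, and it is not an edge of $H$. Let $\Delta=\phi(v')-\phi(v)$, so that $\Delta>L\,\ell(0)$. Assign the utilization $\ell^{-1}(\Delta/w(Q))$ to all edges of $Q$. Then $Q$ has price $\Delta$, and $\phi$ extends to a potential for the prices on $H\cup Q$. By Lemma~\ref{lem:convex} and Jensen's inequality, the investment cost per unit of flow on $Q$ is
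\[
w(Q)\,\psi\Bigl(\frac{\Delta}{w(Q)}\Bigr)<L\,\psi\Bigl(\frac\Delta L\Bigr)\le\int_{h(v)}^{h(v')}\frac{d\lambda}{\rho(\lambda)} .
\]
Extend $Q$ within $H$ to an $s$-$t$ path $P$, which is simple because $h(v)<h(v')$. Then $P$ needs strictly less investment per unit of flow than an arbitrary $s$-$t$ path $P_0$ of $H$.

Let the provider of Lemma~\ref{lem:cycle}(a) adopt the best response given there. It now moves a small amount of flow from $P_0$ to $P$, adjusting its own bandwidths so that all utilizations are as prescribed. This is feasible because it owns bandwidth on every edge of $P_0$, and the new flow is induced by Observation~\ref{obs:implement}. Total revenue and the rivals' revenue are unchanged, while the investment cost falls. By \eqref{eq:profit} the provider has improved on a best response, a contradiction. Hence $K=k$.

Finally, let $v$ be a node of $H$ that some used path avoids. Comparing this path with the paths through $v$ shows that any edge entering $v$ and any edge leaving $v$ lie on a common cycle. So $\rho$, $\eta$ and $M$ are constant on the edges at $v$. By Lemma~\ref{lem:common},
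\begin{equation}\label{eq:conserve}
fX_i=(1+\eta)\rho\, b_i-\eta(1-M)f .
\end{equation}
Since $f$ and $fX_i$ are conserved at $v$, so is $b_i$. At nodes outside $H$ there is nothing to prove.

\medskip\noindent\textbf{Part (ii).}
It suffices to show that the utilization is constant on $H$. Then \eqref{eq:conserve} shows that each $b_i$ is conserved at all inner nodes. It therefore decomposes into $s$-$t$ paths of $H$, and these are shortest by (i).

Suppose that the utilization is not constant. By Lemma~\ref{lem:common}, $n\ge2$ and $\beta:=1-\Xi\in(0,1]$. The vector $Y=\sum_iX_i-\Xi$ lies in $\Y$ and has average zero. Since $T_i=M$ for all $i$,
\[
Y=\beta+n\omega-(n-1)\eta=\omega\bigl(n-\Lambda(\rho)\bigr),\qquad\text{where }\Lambda(\rho)=(n-1)\rho\ell(\rho)-\beta\rho^2\ell'(\rho).
\]
As $\av Y=0$ and $\Lambda$ is continuous, there is $\rho_0\in(0,\bar\rho)$ with $\Lambda(\rho_0)=n$.

The function $\Lambda$ is strictly increasing. For a monomial it is a multiple of $\rho^{d+1}$, and the factor is positive because $\Lambda(\rho_0)=n$. Under the third hypothesis, it is the sum of a strictly increasing function and the non-decreasing function $(1-\beta)\rho^2\ell'(\rho)$. Consequently $Y\cdot(M-1/R(\rho_0))$ is non-negative, and it is positive on each edge with $\rho_e\ne\rho_0$. But its average is zero by \eqref{eq:tellegen}, a contradiction.

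\medskip\noindent\textbf{Part (iii).}
Let the rivals put total weight $B_P$ on the shortest path $P$, and let $B=\sum_PB_P$. If $b_i$ leads to demand zero, then so does investing nothing, which is at least as profitable. So assume that $x>0$, and put $q_e=\ell(\rho_e)$ for $e\in E^+$. Every $s$-$t$ path $P$ in $E^+$ satisfies $\sum_{e\in P}w_eq_e\ge p$, with equality if $P$ is used. For a used path, $p/k\ge p/w(P)>\ell(0)$. Jensen's inequality gives
\begin{equation}\label{eq:cost}
\sum_ew_eb_e\ge\sum_{P\text{ used}}f_P\sum_{e\in P}w_e\psi(q_e)
\ge\sum_{P\text{ used}}f_P\,w(P)\,\psi\Bigl(\frac p{w(P)}\Bigr)\ge xk\,\psi(p/k).
\end{equation}
Either $B=0$, or $r$ is convex and increasing. In both cases the rivals' revenue satisfies
\begin{equation}\label{eq:rivals}
\sum_{P:B_P>0}B_P\sum_{e\in P}w_er(q_e)\ge Bk\,r(p/k)=\frac{Bp}{\psi(p/k)} .
\end{equation}
This revenue is at most $xp$, so $B\le x\psi(p/k)$. Let provider $i$ play a shortest path strategy of size $x\psi(p/k)-B$. By Observation~\ref{obs:edge}, demand and price are again $x$ and $p$. The lower bounds in \eqref{eq:cost} and \eqref{eq:rivals} are now attained, so by \eqref{eq:profit} the profit has not decreased.
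\end{proof}

The hypotheses of (ii) and (iii) hold for all monomials. They also hold for $\ell(\rho)=a_0+a_1\rho$ with $a_0,a_1>0$. Here $1/\ell$ is convex, and the function in (ii) is $(n-1)a_0\rho+(n-2)a_1\rho^2$, which is strictly increasing for $n\ge2$.

\begin{corollary}\label{cor:edge}
Let $\ell$ be monomial or affine. On any directed graph, $b$ is an equilibrium if and only if it consists of shortest path strategies whose sizes form an equilibrium of the game on one edge of length $k$. The two games also have the same supremum of social welfare and of total profit.
\end{corollary}

\begin{proof}
In view of Observation~\ref{obs:edge}, necessity follows from Theorem~\ref{thm:main}(ii) and sufficiency from Theorem~\ref{thm:main}(iii). Inequality \eqref{eq:cost} holds for every investment matrix with $x>0$. So any demand and price can be obtained on one shortest path at no greater cost, which gives the last claim.
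\end{proof}

In particular, the results of~\cite{SSS} on the existence and inefficiency of equilibria, for homogeneous and for heterogeneous users, carry over to all directed graphs.

\begin{remark}
For monomials, the coefficients of price and cost may vary independently from edge to edge. Suppose that $e$ has price $a_e(f_e/b_e)^d$ and unit cost $\kappa_e$, with $a_e,\kappa_e>0$. Measuring its bandwidth in units of $(a_e/\kappa_e)^{1/(d+1)}$ gives our model with $\ell(\rho)=\rho^d$ and $w_e=(a_e\kappa_e^d)^{1/(d+1)}$.
\end{remark}

\section{Polynomial Prices}\label{sec:poly}

We now ask whether the additional hypotheses in parts (ii) and (iii) of Theorem~\ref{thm:main} are needed. For polynomials, the hypothesis of (ii) turns out to be exact.

\begin{theorem}\label{thm:poly}
Fix $n$ and a polynomial $\ell(\rho)=\sum_{j=0}^da_j\rho^j$ of degree $d\ge1$ with non-negative coefficients. The following are equivalent.
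\begin{enumerate}
\item[(a)] In every game with $n$ providers and price function $\ell$, every equilibrium consists of shortest path strategies.
\item[(b)] The polynomial $\ell$ is a monomial, or $n=1$, or $n>d$.
\end{enumerate}
If (b) fails, then (a) fails already for two edges of unit length in series and users with a common reservation value.
\end{theorem}

For the construction, suppose that $\ell$ is not a monomial and $2\le n\le d$. Put $\sigma=1-1/n$ and $\gamma^*=\sigma(1+1/d)$, so that $\sigma\ge1/2$ and $\gamma^*<1$. For $\rho>0$ define
\[
\gamma(\rho)=\sigma+\frac{\sigma R(\rho)-1}{\rho^2\ell'(\rho)}=\gamma^*+\frac{\sigma W(\rho)-1}{\rho^2\ell'(\rho)},\qquad
\text{where } W(\rho)=\sum_{j<d}\Bigl(1-\frac jd\Bigr)a_j\rho^{j+1}.
\]
Since $\ell$ is not a monomial, $W$ increases strictly from $0$ to $\infty$. Let $\rho^*$ be the solution of $\sigma W(\rho^*)=1$. Then $\gamma(\rho)>\gamma^*$ on $(\rho^*,\infty)$. Because $W$ has degree at most $d$, we have $\gamma(\rho)\to\gamma^*$ at both ends of this interval. The next lemma will certify that the strategies we construct are globally optimal.

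\begin{lemma}\label{lem:global}
If $\rho$ is sufficiently close to $\rho^*$ or sufficiently large, then $\tau=1$ maximizes
\[
F_\rho(\tau)=\bigl(\gamma(\rho)-\sigma\tau\bigr)\ell(\tau\rho)-\frac1{\tau\rho}\qquad\text{over }\tau\in(0,2].
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
If $n>d$ and $\ell$ is not a monomial, then $(n-1)\rho\ell-\rho^2\ell'=\sum_j(n-1-j)a_j\rho^{j+1}$ is strictly increasing. So (b) implies (a) by Theorem~\ref{thm:main}(ii).

Suppose that (b) fails. By the intermediate value theorem there are $\rho_1<\rho_2$, with $\rho_1$ arbitrarily close to $\rho^*$ and $\rho_2$ arbitrarily large, such that $\gamma(\rho_1)=\gamma(\rho_2)=:\gamma<1$. Put
\[
p=\ell(\rho_1)+\ell(\rho_2),\qquad I=1/\rho_1+1/\rho_2 .
\]
We choose $\rho_1,\rho_2$ so that Lemma~\ref{lem:global} applies to both and $p\ge nI$.

Take two edges $e=1,2$ of unit length in series. Let $u=p$ on $(0,1]$ and $u=0$ beyond. Every provider invests $1/(n\rho_e)$ in edge $e$. These are not shortest path strategies, since $\rho_1\ne\rho_2$. The demand is $1$, and each provider earns $(p-I)/n\ge\sigma I>0$.

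Consider a deviation by one provider, leading to demand $x$ and utilizations $\tau_e\rho_e$. We may assume that $x>0$. Then $x\le1$ and $\sum_e\ell(\tau_e\rho_e)\le p$. The rivals own bandwidth $\sigma/\rho_e$ on edge $e$, so $0<\tau_e\le1/\sigma\le2$. The deviator earns
\[
\pi=xA-\sigma\sum_e\tau_e\ell(\tau_e\rho_e)+\sigma I,\qquad\text{where }A=\sum_e\Bigl(\ell(\tau_e\rho_e)-\frac1{\tau_e\rho_e}\Bigr).
\]
If $A\le0$, then $\pi\le\sigma I$ and the deviation does not pay. If $A>0$, we replace $x$ by $1$ and add the non-negative term $(1-\gamma)\bigl(p-\sum_e\ell(\tau_e\rho_e)\bigr)$. With Lemma~\ref{lem:global} this yields
\[
\pi\le\sigma I+(1-\gamma)p+\sum_eF_{\rho_e}(\tau_e)\le\sigma I+(1-\gamma)p+\sum_eF_{\rho_e}(1)=\frac{p-I}n .
\]
Hence the investments form an equilibrium.
\end{proof}

The hypothesis of (iii) is also exact if the conclusion is required at every price scale. This holds for all admissible functions, and it excludes, for example, $\ell(\rho)=1+\rho^2$.

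\begin{proposition}
Let $n\ge2$. The conclusion of Theorem~\ref{thm:main}(iii) holds in all games whose price function is a positive multiple of $\ell$ if and only if $1/\ell$ is convex.
\end{proposition}

\begin{proof}
Sufficiency is Theorem~\ref{thm:main}(iii). If $1/\ell$ is not convex, then by Lemma~\ref{lem:convex} the continuous function $r$ is not midpoint convex. So there are $\rho_0,\rho_1,\rho_2>0$ with
\[
\ell(\rho_1)+\ell(\rho_2)=2\ell(\rho_0)\qquad\text{and}\qquad\delta:=2R(\rho_0)-R(\rho_1)-R(\rho_2)>0 .
\]
Take two edges of unit length in series, the price function $a\ell$, and $u(x)=2a\ell(\rho_0)/x$. Let the rivals play shortest path strategies of total size $B$, where $0<B<\min_j1/\rho_j$. If provider $i$ raises the bandwidths to $1/\rho_1$ and $1/\rho_2$, the demand is $1$. A shortest path strategy with the same demand must give both edges the utilization $\rho_0$. By \eqref{eq:profit} it earns less by $aB\delta-(1/\rho_1+1/\rho_2-2/\rho_0)$, which is positive for large $a$.
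\end{proof}

\section{Conclusion}

In equilibrium, providers invest only in shortest paths, on every graph and for every admissible price function. What can obstruct the reduction to one edge is the shape of the price function, and the obstructions we found appear already on two edges in series.

We do not know whether strict convexity of $\rho\ell(\rho)$ can be dropped from Theorem~\ref{thm:main}(i). We have also not addressed the questions of~\cite{SSS} on existence and efficiency of equilibria for general reservation functions. By Corollary~\ref{cor:edge}, an answer for one edge would settle them for all directed graphs.

\appendix
\section{Omitted Proofs}

\subsection*{Preliminaries}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
We have $\rho^2\ell'=\rho R'-R$. For $0<\rho_1<\rho_2$, strict convexity of $R$ gives
\[
\rho_2R'(\rho_2)-R(\rho_2)>\rho_1R'(\rho_2)-R(\rho_1)>\rho_1R'(\rho_1)-R(\rho_1).
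\]
The monotonicity of $\psi$ and $r$ is clear. For convexity we use two standard facts. A function $g$ on an interval of positive numbers is convex if and only if $z\mapsto zg(1/z)$ is convex. A continuous, strictly decreasing function is convex if and only if its inverse is. Now $\psi$ is the inverse of $z\mapsto\ell(1/z)=zR(1/z)$, and $z\mapsto zr(1/z)=\ell^{-1}(1/z)$ is the inverse of $1/\ell$.
\end{proof}

\subsection*{Characterization of Equilibria}

\begin{proof}[Proof of Lemma~\ref{lem:foc}]
We first find a tangent direction of the demand curve. If $u(x+)<p$, consider the pairs $(x,p')$ with $p'\uparrow p$. Otherwise, consider $(x',u(x'))$ with $x'\downarrow x$. In both cases we obtain pairs that satisfy \eqref{eq:demand} and have the form
\[
\bigl(x(1+\varepsilon\alpha_\varepsilon),\ p(1-\varepsilon\beta_\varepsilon)\bigr),\qquad\alpha_\varepsilon,\beta_\varepsilon\ge0,\quad\alpha_\varepsilon+\beta_\varepsilon=1,
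\]
for a sequence $\varepsilon\downarrow0$. Passing to a subsequence, we may assume that $(\alpha_\varepsilon,\beta_\varepsilon)\to(\alpha,\beta)$. Define a polyhedral cone and a linear functional by
\begin{align*}
\mathcal C&=\bigl\{(y,z)\in\Y\times\Z:(\av y,\av z)\in\mathbb{R}_+\cdot(\alpha,-\beta)\bigr\},\\
J(y,z)&=\av{(1-M)(y-\eta z)+(1+\eta)\theta_iz}.
\end{align*}
We claim that $J(y,z)\le0$ for all $(y,z)\in\mathcal C$ such that $y-\eta z\ge0$ on the edges with $\theta_i=0$.

Assume first that these inequalities are strict and that $(\av y,\av z)=(\alpha,-\beta)$. Put
\[
f^\varepsilon=f\bigl(1+\varepsilon(y+\alpha_\varepsilon-\alpha)\bigr),\qquad
c^\varepsilon=c\bigl(1+\varepsilon(z-\beta_\varepsilon+\beta)\bigr).
\]
For small $\varepsilon$, the vector $f^\varepsilon$ is a positive flow of value $x(1+\varepsilon\alpha_\varepsilon)$, and $c^\varepsilon$ is a potential difference with drop $p(1-\varepsilon\beta_\varepsilon)$. The corresponding utilizations $\rho^\varepsilon_e=\ell^{-1}(c^\varepsilon_e/w_e)$ and bandwidths $b^\varepsilon_e=f^\varepsilon_e/\rho^\varepsilon_e$ satisfy
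\begin{align*}
\rho_e^\varepsilon&=\rho_e(1+\varepsilon\eta_ez_e)+o(\varepsilon),\\
b^\varepsilon_e&=b_e\bigl(1+\varepsilon(y_e-\eta_ez_e)\bigr)+o(\varepsilon),\\
R(\rho_e^\varepsilon)&=R(\rho_e)\bigl(1+\varepsilon(1+\eta_e)z_e\bigr)+o(\varepsilon).
\end{align*}
For small $\varepsilon$ we have $b_e^\varepsilon\ge b_{-i,e}$ on every edge. So provider $i$ can bring about these bandwidths, and they induce $f^\varepsilon$ by Observation~\ref{obs:implement}. Since $w_eb_eR(\rho_e)=f_ec_e$, its profit changes by $\varepsilon xp\,J(y,z)+o(\varepsilon)$. Hence $J(y,z)\le0$.

In general, add a small positive multiple of the constant pair $(\alpha,-\beta)$ to $(y,z)$. This makes the inequalities strict, because $\alpha+\eta\beta>0$, and after rescaling we are in the case just treated. The claim follows by continuity.

By Farkas' lemma there is $S\ge0$, vanishing wherever $\theta_i>0$, such that $J(y,z)+\av{S(y-\eta z)}\le0$ on $\mathcal C$. With $T_i=M-S$ this reads
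\begin{equation}\label{eq:farkas}
\av{(1-T_i)y}+\av{X_iz}\le0\qquad\text{for all }(y,z)\in\mathcal C .
\end{equation}
The pairs $(\pm y,0)$ with $\av y=0$ show that $c(1-T_i)$ is orthogonal to all circulations. It is therefore a potential difference, and $T_i\in\Z$. The pairs $(0,\pm z)$, where the potential of $cz$ is the indicator of an inner node, show that $fX_i$ is conserved at that node. So $X_i\in\Y$.

Finally, the constant pair $(\alpha,-\beta)$ in \eqref{eq:farkas} gives $\alpha(1-\av{T_i})\le\beta\av{X_i}$. Let $\av{T_i}<1$. Then $(\alpha,\beta)=(1,0)$ is impossible, so $\beta>0$ and $\av{X_i}\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:common}]
The total profit $xp(1-\av M)$ is non-negative, so $\av{T_i}\le\av M\le1$. If $\av{T_i}=1$, then $T_i=M$. Otherwise $\xi_i\ge0$ by Lemma~\ref{lem:foc}. In either case,
\begin{equation}\label{eq:sign}
\xi_iT_i\le\xi_iM .
\end{equation}
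We will also use that $\sum_i\theta_i=1$ and $\theta_iT_i=\theta_iM$.

Let $m=\max\{\av M,1-1/n\}\in(0,1]$. Put $D=M-m$ and $D_i=T_i-m$, so that $D_i\le D$. By \eqref{eq:tellegen}, the vector $\Phi=\sum_i(X_i-\xi_i)D_i$ has average zero. Using \eqref{eq:sign}, we obtain on every edge
\begin{align}
\Phi&=(1+\eta)D-\eta(1-m)\sum_iD_i+\eta\sum_iD_i^2-\sum_i\xi_iD_i\notag\\
&\ge D\Bigl(1-\Xi+\eta\bigl(1-n(1-m)\bigr)\Bigr)+\eta\sum_iD_i^2 .\label{eq:Phi}
\end{align}
Each edge has an owner, for which $D_i=D$. So $\sum_iD_i^2\ge D^2$, and therefore
\[
\Phi\ge D\bigl(1-\Xi+\eta(M-m_0)\bigr),\qquad\text{where }m_0=(n-1)(1-m).
\]
Note that $0\le m_0\le m$, because $1-1/n\le m\le1$.

The map $\rho\mapsto1/R(\rho)$ is a decreasing bijection from $(0,\bar\rho)$ onto $(0,\infty)$. We may thus regard $\omega$ as a positive, strictly increasing function of $M$. Then
\[
\eta(M-m_0)=g(M),\qquad\text{where }g(M)=\omega(M)\Bigl(1-\frac{m_0}M\Bigr).
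\]
The function $g$ is negative for $M<m_0$, and it is non-negative and strictly increasing for $M\ge m_0$. Hence $D\,(g(M)-g(m))>0$ wherever $D\ne0$. Averaging gives
\begin{equation}\label{eq:dichotomy}
0\ge\av{D\,(g(M)-g(m))}+(\av M-m)\bigl(1-\Xi+g(m)\bigr).
\end{equation}

\emph{Case 1: $\av M\ge1-1/n$.} Then $m=\av M$, and \eqref{eq:dichotomy} forces $D=0$. So the utilization is constant. Averaging \eqref{eq:Phi} now gives $D_i=0$, that is, $T_i=M$ for all $i$.

\emph{Case 2: $\av M<1-1/n$.} Then $n\ge2$, and all $\xi_i$ are non-negative by Lemma~\ref{lem:foc}. Moreover $m_0=m$, so $g(m)=0$. Since $\av D<0$, the first term on the right of \eqref{eq:dichotomy} is positive. The second is therefore negative, which means that $\Xi<1$.

Now let $\bar T=\frac1n\sum_iT_i\in\Z$. Using $\sum_i(T_i-\bar T)=0$ and \eqref{eq:sign}, we get
\begin{align*}
\sum_i(X_i-\xi_i)(T_i-\bar T)&=(1+\eta)(M-\bar T)+\eta\sum_i(T_i-\bar T)^2-\sum_i\xi_i(T_i-\bar T)\\
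&\ge(1+\eta-\Xi)(M-\bar T).
\end{align*}
The left side has average zero by \eqref{eq:tellegen}. As $1+\eta-\Xi>0$ and $M\ge\bar T$, it follows that $\bar T=M$. Since $T_i\le M$ for all $i$, every $T_i$ equals $M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
Let $i$ be a provider with the largest $\xi_i$. Put
\[
\Y_0=\{y\in\Y:\av y=0\},\qquad U=\{y\in\Y_0:\theta_i+y>0\text{ on every edge of }H\}.
\]
The set $U$ is open in $\Y_0$. It is non-empty, because by Lemma~\ref{lem:common} it contains
\[
\frac1n\sum_j(X_j-\xi_j)-(X_i-\xi_i)=(1+\eta)\Bigl(\frac1n-\theta_i\Bigr)+\xi_i-\frac\Xi n
\]
multiplied by a sufficiently small positive number. Indeed, this vector lies in $\Y_0$ and is positive wherever $\theta_i=0$.

For $y\in U$, let provider $i$ invest $\hat b_{i,e}=b_e(\theta_{i,e}+y_e)>0$ in each edge of $H$ and nothing elsewhere. The bandwidths become $b_e(1+y_e)$. By Observation~\ref{obs:implement} the induced flow is $\hat f=f(1+y)$, with the same demand and utilizations as before. The profit of $i$ changes by $xp\av{y(1-M)}$. This is zero by \eqref{eq:tellegen}, since $M\in\Z$. Thus $\hat b_i$ is a best response, which proves (a).

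Apply Lemma~\ref{lem:foc} to the reduced matrix $(\hat b_i,b_{-i})$. Provider $i$ now owns a share of every edge, so its multiplier equals $M$. The lemma states that
\[
(1+\eta)f(\theta_i+y)-\eta(1-M)f(1+y)=fX_i+fy+\omega fy
\]
is conserved at all inner nodes. Hence so is $\omega fy$. This holds for all $y\in U$, and by linearity for all $y\in\Y_0$.

Choose $y$ so that $fy$ is the signed incidence vector of a cycle. We find that two edges of the cycle that meet at an inner node have the same $\omega$, and thus the same utilization. This proves (b) unless the cycle contains both $s$ and $t$. In that case it consists of two arcs between $s$ and $t$, and $M$ is constant on each. Along either arc, the signed sum of $c$ is $p$, and the signed sum of $cM$ is $p\av M$ because $M\in\Z$. So both constants equal $\av M$, and (b) follows.
\end{proof}

\subsection*{Polynomial Prices}

\begin{proof}[Proof of Lemma~\ref{lem:global}]
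The definition of $\gamma(\rho)$ gives $F_\rho'(1)=0$ for every $\rho$. With $\mu_j=a_j\rho^j/\ell(\rho)$ and $M=1/R(\rho)$, we have
\[
g_\rho(\tau):=\frac{F_\rho(\tau)}{\ell(\rho)}=\bigl(\gamma(\rho)-\sigma\tau\bigr)\sum_j\mu_j\tau^j-\frac M\tau .
\]
Let $\rho\to\rho^*$ or $\rho\to\infty$. In both cases the parameters converge, and their limits satisfy
\[
\gamma=\gamma^*,\qquad M=\sigma\sum_j\mu_j\Bigl(1-\frac jd\Bigr).
\]
In the first case, the second equation is $\sigma W(\rho^*)=1$. In the second case, $\mu_d=1$ and both of its sides vanish. Hence the limit function $g$ satisfies
\[
\tau^2g'(\tau)=\sigma\sum_j\mu_j\Bigl[j\Bigl(1+\frac1d\Bigr)\tau^{j+1}(1-\tau)+\Bigl(1-\frac jd\Bigr)(1-\tau^{j+2})\Bigr].
\]
Each bracket has the sign of $1-\tau$ and a negative derivative at $\tau=1$. So $g$ has its unique maximum at $1$, and $g''(1)<0$.

We first exclude small $\tau$. For $0<\tau\le\delta<1$ and $\gamma(\rho)\le1$,
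\[
g_\rho(\tau)\le\sum_j\mu_j\delta^j-M/\delta .
\]
For a small enough fixed $\delta$, the limit of this bound is less than $g(1)$. In the first case this holds because $M$ has a positive limit. In the second case the limit of the bound is $\delta^d$, whereas $g(1)=\sigma/d>0$.

On $[\delta,2]$, the functions $g_\rho$ and their second derivatives converge uniformly. So there is a fixed interval around $1$ such that, for $\rho$ close enough to its limit, $g_\rho$ is concave on this interval and smaller than $g_\rho(1)$ on the rest of $(0,2]$. Since $g_\rho'(1)=0$, the maximum is attained at $1$.
\end{proof}

\end{document}
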